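\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\pat}[1]{\textup{\texttt{#1}}}

\title{The square of a subcubic planar graph without adjacent 5-cycles is 7-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Kim asked whether $\chi_\ell(G^2)\le 7$ for every subcubic planar graph $G$. Kim, Lian, Nakamoto and Ozeki proved this bound for graphs with no 5-cycle. We prove it for all subcubic planar graphs in which no two 5-cycles share an edge. The proof does not use a computer.
\end{abstract}

\section{Introduction}

Two vertices are adjacent in the \emph{square} $G^2$ of a graph $G$ when their distance in $G$ is 1 or 2. A graph is \emph{subcubic} if all its degrees are at most 3. Wegner \cite{Wegner} conjectured that the square of a subcubic planar graph is 7-colorable. This was proved by Thomassen \cite{Thomassen} and, with a computer, by Hartke, Jahanbekam and Thomas \cite{HJT}. The survey \cite{Cranston} describes the history.

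A graph is \emph{$k$-choosable} if it can be properly colored from any assignment of lists of $k$ colors to its vertices. The least such $k$ is the \emph{list chromatic number} $\chi_\ell$. The list version of Thomassen's theorem is open.

\begin{question}[\cite{CK,HHMR}]\label{question}
Does every subcubic planar graph $G$ satisfy $\chi_\ell(G^2)\le 7$?
\end{question}

Cranston and Kim \cite{CK} showed that 8 colors always suffice, and that 7 suffice when the girth is at least 7. Kim and Lian \cite{KL} lowered the girth to 6. Jin, Kang and Kim \cite{JKK} needed to forbid only 4-cycles and 5-cycles, and Kim, Lian, Nakamoto and Ozeki \cite{KLNO} only 5-cycles. To our knowledge the last result is the strongest so far. All of these results with 7 colors exclude 5-cycles entirely. We allow any number of them.

\begin{theorem}\label{main}
If $G$ is a subcubic planar graph in which no two 5-cycles share an edge, then $\chi_\ell(G^2)\le 7$.
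\end{theorem}

Theorem \ref{main} contains the four results with 7 colors just mentioned, and its proof does not rely on them. A 5-cycle may share edges with cycles of every other length. In particular, the theorem applies to all fullerenes with isolated pentagons, whereas the earlier results apply to no cubic graph of girth 5. We do not settle Question \ref{question}: graphs with adjacent 5-cycles remain open.

As in \cite{KLNO}, we combine discharging with the Combinatorial Nullstellensatz. Several of our configurations without 5-faces occur in \cite{JKK,KLNO}, and our treatment of 2-vertices follows \cite{KL,KLNO}. Describing a configuration by the faces around a central face follows \cite{HJT}. Two changes make 5-faces manageable. First, we look for monomials with large exponents, which can be detected by evaluating on only four colors. The evaluation uses divided differences, as in the coefficient formula of \cite{KP,Lason,Schauz}. Second, we discharge inside a minimal side of a small edge cut. This removes the case analysis for configurations that are not induced in $G^2$.

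Section \ref{prelim} develops the algebraic tools. Section \ref{summary} lists the reducible configurations, Section \ref{discharge} deduces Theorem \ref{main} from them, and Section \ref{proofs} proves that they are reducible.

\section{Preliminary}\label{prelim}

Throughout, $G$ is a counterexample to Theorem \ref{main} with the fewest vertices, drawn in the plane. We fix lists of size 7 from which $G^2$ cannot be colored. Clearly $G$ is connected and has at least eight vertices.

\begin{theorem}[Combinatorial Nullstellensatz \cite{Alon}]\label{CN}
Let $P$ be a polynomial of degree $\sum t_i$ over a field, in which $\prod x_i^{t_i}$ has a nonzero coefficient. If $|S_i|>t_i$ for all $i$, then $P$ is nonzero at some point of $\prod S_i$.
\end{theorem}

We use each vertex as the name of a variable. For $S\subseteq V(G)$, let $P_S=\prod(u-v)$, taken over the edges $uv$ of $G^2[S]$. \emph{Overall signs of polynomials are ignored.} The \emph{demand} $r(v)$ is 1 if $v$ lies on a triangle, 2 if it lies on a 4-cycle but on no triangle, and 3 otherwise. Thus $v$ has at most $r(v)+6$ neighbors in $G^2$. A monomial with nonzero coefficient is \emph{rich} if every variable $v$ has exponent at least $r(v)$.

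\begin{lemma}\label{rich}
If $S\ne\emptyset$ and $G[S]$ has minimum degree at least 2, then $P_S$ has no rich monomial.
\end{lemma}
\begin{proof}
We have $(G-S)^2=G^2-S$, and we color this graph by minimality. If $v$ has degree $d(v)$ in $G^2[S]$, then at least $d(v)-r(v)+1$ colors remain at $v$. Replacing each $v$ by $1/v$ and multiplying by $\prod v^{d(v)}$ preserves $P_S$. So a rich monomial yields a monomial with exponents at most $d(v)-r(v)$, and Theorem \ref{CN} extends the coloring.
\end{proof}

To \emph{eliminate} $v$ is to apply a linear functional in $v$ that vanishes on all polynomials of degree less than $r(v)$. We use the coefficient $[v^t]$ with $t\ge r(v)$, and the divided difference
\[
\partial_{v\in C}F=\sum_{c\in C}\frac{F(c)}{\prod_{c'\in C\setminus\{c\}}(c-c')}\qquad\text{with } |C|>r(v).
\]
If neighbors of $v$ already have all but one of the values in $C$, then $\partial_{v\in C}$ cancels the corresponding factors and gives $v$ the remaining value.

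Eliminating a set $Y$ turns $P_S$ into $M\cdot P_{S\setminus Y}$. We call $M$, or any linear combination of such polynomials, a \emph{multiplier}. If $M\cdot P_{S\setminus Y}$ has a rich monomial, then so does $P_S$. A factor $v$ of a multiplier is a \emph{save} at $v$. A vertex of demand at most 2 may be treated as a vertex of demand 3 with a save.

An ordering of $S\setminus Y$ \emph{works} if, for every $v$, the number of later neighbors of $v$ in $G^2$ plus the exponent of $v$ in the lexicographically leading monomial of $M$ is at least 3. The leading monomial of $M\cdot P_{S\setminus Y}$ is then rich.

From now on $C=\{c_1,c_2,c_3,c_4\}$ is a set of indeterminates, and $c_5=0$.

\begin{lemma}\label{alt}
Let $v_1\cdots v_k$ be a cycle in $G[S]$ with $k\in\{4,5\}$. Eliminate the other vertices of $S$ using only $[v^t]$, $\partial_{v\in C}$ and $\partial_{v\in C\cup\{0\}}$. Suppose that the multiplier, evaluated at $v_i=c_i$, is a form $M$ of degree $\binom{k-1}{2}$. Choose $j\le4$ if $k=4$, and $j=5$ if $k=5$. Let $A_j(M)$ be the sum, weighted by the signs of the permutations, of the coefficients of those monomials of $M$ in which the $c_i$ with $i\le k$, $i\neq j$ have exponents $0,\dots,k-2$ in some order. If $A_j(M)\ne0$, then $P_S$ has a rich monomial.
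\end{lemma}
\begin{proof}
Let $D=\{c_1,\dots,c_k\}$. Apply $\partial_{v_j\in D}$, and apply $\partial_{v_i\in D\setminus\{c_j\}}$ for $i\ne j$. The cycle is a clique in $G^2$, so only the terms survive in which $v_j=c_j$ and the other $v_i$ are a permutation of $D\setminus\{c_j\}$. The earlier eliminations are symmetric in $c_1,\dots,c_4$. Hence the result is the antisymmetrization of $M$ over $D\setminus\{c_j\}$ divided by the Vandermonde product of that set. This quotient is $\pm A_j(M)$.
\end{proof}

In the next lemma, $H$ is the subgraph formed by the vertices not yet eliminated, and adjacency in $G^2$ is assumed to be as in $H^2$. We write $[t_1,\dots,t_k]$ for $[z_1^{t_1}\cdots z_k^{t_k}]$.

\begin{lemma}\label{mult}
The following are multipliers.
\begin{enumerate}[\rm(M1)]
\item Let $yz_1\cdots z_ky'$ be a path whose interior vertices have degree 2 in $H$. Let $n_1,n_2$ be the other neighbors of $y$, and $n_1',n_2'$ those of $y'$. For $k=4$ we have $[3,3,3,3]=y-y'$. For $k=3$,
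\begin{align*}
[3,3,3]&=(y'-n_1)(y'-n_2)-(y-n_1')(y-n_2'),\\
[4,3,3]&=n_1+n_2-y',\\
[3,4,3]&=y+n_1+n_2-y'-n_1'-n_2'.
\end{align*}
If $k=3$ and $n_2'$ is absent, then $[3,3,3]=y-n_1'$. An extra factor $z_1-n$ plays the role of a neighbor $n$ of $y$, and similarly at the other end.
\item Let $pyy'q$ be a path. A 5-cycle attached along $yy'$ gives a save at $p$ or at $q$, as we choose. A 4-cycle $yz_1z_2y'$ gives $[2,2]=(p-q)(y^2+yy'+y'^2)$ and $[3,3]=p-q$.
\item A triangle or 4-cycle joined by an edge to a vertex $y$, whose other neighbors are $p,q$, gives $y(y+p+q)$.
\item Let $yx_1\cdots x_ny'$ be a cycle with $n\ge3$. A triangle $yay'$, including $y$ and $y'$, gives $x_1^3x_n^3x_2$.
\item On such a cycle, a 4-cycle $yaby'$, including $y$ and $y'$, gives $x_1^3x_n(x_2-x_{n-1})$. If a 5-cycle $yauwx_1$ is eliminated with it (keeping $x_1$), there is an additional save at $x_2$.
\end{enumerate}
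In {\rm(M4)} and {\rm(M5)} the cycle may be read in either direction.
\end{lemma}
\begin{proof}
For (M1) and (M2), expand the Vandermonde product of the $z_i$; for $k=4$, extract $z_2,z_3$ first. The 5-cycle in (M2) is the case $[4,3,3]$ of (M1), with $n_2=y'$.

In (M3) let $z_1$ be the neighbor of $y$, and number the cycle in order. For a 4-cycle take $[2,2,2,3]$. For a triangle, $[1,3,2]$ and $[2,3,1]$ give $yp+yq+pq$ and $y^2-pq$, and we add them. For (M4) take $[a\,y^2y']$.

For (M5) take $[a^2b^3y^2y'^2]$. Only $b$ can have exponent 3 in the Vandermonde product of the 4-cycle. The result is $x_n$ times the determinant with rows
\[
(0,1,x_1),\qquad (e_1,e_2,e_3)(x_1,x_n,x_2),\qquad (e_1,e_2,e_3)(x_1,x_n,x_{n-1}),
\]
where the $e_i$ are the elementary symmetric polynomials. This determinant is $x_1^3(x_{n-1}-x_2)$. The 5-cycle gives $[u^4w^4]=x_2-b$. The term $b$ contributes nothing, since $[a^2b^2y^2y'^2]$ vanishes on multiples of the Vandermonde product.
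\end{proof}

\section{Summary of reducible configurations}\label{summary}

The four lemmas of this section are proved in Section \ref{proofs}. Two faces are \emph{adjacent} if they share an edge. A $k^+$-face has length at least $k$, and a $k^-$-face has length at most $k$.

\begin{lemma}\label{basic}
The graph $G$ is cubic and contains none of the following:
\begin{enumerate}[\rm(a)]
\item a triangle sharing an edge with another cycle of length at most 5;
\item two 4-cycles sharing exactly one edge;
\item two disjoint triangles joined by an edge.
\end{enumerate}
\end{lemma}

Let $\delta(Z)$ be the set of edges with exactly one end in $Z$.

\begin{lemma}\label{region}
There is a set $X\subseteq V(G)$ with $|X|\ge7$ and $|\delta(X)|=4$ such that $G-X$ is connected and $G[X]$ is 2-connected. Moreover, if $\emptyset\ne Z\subsetneq X$ and $|\delta(Z)|\le4$, then one of the following holds:
\begin{enumerate}[\rm(a)]
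\item $|\delta(Z)|=3$, and $G[Z]$ is a vertex or a triangle;
\item $|\delta(Z)|=4$, and $G[Z]$ is an edge, a 4-cycle, or a triangle with a pendant edge.
\end{enumerate}
\end{lemma}

Fix such an $X$. A face of $G$ is \emph{inner} if all its vertices lie in $X$, and \emph{outer} otherwise. An inner $5^-$-face is \emph{small}.

A \emph{pattern} on a face lists the lengths of the faces across consecutive edges, in either direction. The symbol \pat{*} stands for any face, and every other symbol stands for an inner face. We write \pat{t} for 3 or 4, \pat{s} for 5 or 6, and \pat{m} for 3, 4 or 5.

\begin{lemma}\label{short}
The following hold for inner faces.
\begin{enumerate}[\rm(a)]
\item No 3-face is adjacent to a 6-face.
\item No 4-face has any of the patterns \pat{66}, \pat{65}, \pat{s7s}, \pat{s77}, \pat{7s7}, \pat{585}, \pat{7777}.
\item No 5-face has pattern \pat{4*4} or \pat{4*66}. Hence a 5-face adjacent to a 4-face is adjacent to no other 4-face and to at most one 6-face.
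\item No 5-face has any of the patterns \pat{6666}, \pat{7666}, \pat{6676}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{long}
Let $f$ be an inner face of length $k\ge7$.
\begin{enumerate}[\rm(a)]
\item The face $f$ has none of the patterns \pat{3*t}, \pat{45*t}, \pat{54*t}.
\item If $k=7$ and $f$ is adjacent to a small 3-face, then it is adjacent to no other small face. Also, for $k=7$, neither \pat{45*5} nor \pat{45***5} occurs.
\item If $k=8$, none of the following occurs:
\begin{center}
\pat{3**t},\quad \pat{3*5*m},\quad \pat{3**54},\quad \pat{4*4*m},\quad \pat{4*4**m},\quad \pat{4**4},\quad \pat{4***4},\\
\pat{45*5*5},\quad \pat{45*5**5},\quad \pat{4s**5*5},\quad \pat{4*565*5}.
\end{center}
\item If $k=9$, none of \pat{4*4*t}, \pat{4*4**t}, \pat{54**4}, \pat{45**4}, \pat{54***4}, \pat{3***4**5} occurs.
\item If $k=10$, then \pat{4*4*4*4} does not occur.
\end{enumerate}
\end{lemma}

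By Lemma \ref{basic} and the hypothesis on 5-cycles, two adjacent small faces are always a 4-face and a 5-face.

\section{Proof of Theorem \ref{main}}\label{discharge}

Let $B$ be the cycle bounding the face of $G[X]$ that contains $G-X$, and let $\ell$ be its length. Give each inner face $f$ the charge $|f|-6$. The graph $G[X]$ has four vertices of degree 2, and its other vertices have degree 3. So Euler's formula shows that the total charge is $2-\ell$.

Call a face \emph{large} if it is outer or has length at least 8. In this section, a face described by its length is inner. A 5-face is \emph{poor} if it is adjacent to at least three 6-faces. By Lemma \ref{short}(c), a poor face is adjacent to no 4-face. Across each edge we apply the following rules.

\begin{enumerate}[(R1)]
\item A 3-face receives $1$ from a 7-face or a large face.
\item A 4-face receives $\frac13$ from a 7-face and $1$ from a large face.
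\item A 5-face receives $\frac13$ from a 7-face or a large face, except that a poor face receives $\frac12$ from a large face.
\end{enumerate}

The four vertices of degree 2 divide $B$ into four paths. None of these paths is a single edge, since deleting its ends from $X$ would contradict Lemma \ref{region}. Two consecutive edges of such a path lie on adjacent inner faces, so together they carry at most $\frac43$. Every other edge carries at most 1. Thus the outer faces send at most $\ell-\frac83$ in total, and the final charges of the inner faces sum to at most $-\frac23$. We reach a contradiction by showing that every inner face $f$ ends with nonnegative charge. Let $k=|f|$.

\medskip\noindent(1) The case $k\le6$.

A 3-face receives 1 across each edge, by Lemmas \ref{basic} and \ref{short}(a). A 6-face keeps its charge 0.

A 4-face with two large neighbors receives at least 2. Otherwise, Lemma \ref{short}(b) shows that it has one large neighbor and three neighbors of length 7, so it again receives 2.

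A 5-face that is not poor has at most two neighbors of length 4 or 6, by Lemma \ref{short}(c). It therefore receives at least $3\cdot\frac13$. A poor face has two large neighbors by Lemma \ref{short}(d), and receives $2\cdot\frac12$.

\medskip
For $k\ge7$ we must show that $f$ sends at most $k-6$. We number its edges $0,\dots,k-1$ and speak of the face at each position.

\medskip\noindent(2) The case $k=7$.

If $f$ is adjacent to a 3-face, it sends exactly 1 by Lemma \ref{long}(b). Otherwise it sends $\frac13$ to each small neighbor. Suppose there are at least four of these. Two of them are consecutive, say a 4-face at 0 and a 5-face at 1. By Lemma \ref{short}(b),(c), the faces at 2 and 6 are not small. So the face at 3 or at 5 is small. This gives \pat{45*4}, \pat{45*5}, \pat{54*4} or \pat{45***5}, a contradiction.

\medskip\noindent(3) The case $k=8$.

If all small neighbors are 5-faces, then $f$ sends at most $4\cdot\frac12$.

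Suppose that there is a 3-face at 0. By Lemma \ref{long}(a),(c), another small $4^-$-face can only be at 4. If there is one, then $f$ has no 5-face as a neighbor, since \pat{3*5*m} and \pat{3**54} are excluded. If there is none, then $f$ has at most two such neighbors, since \pat{3*5*5} is excluded. In both cases $f$ sends at most 2.

Now suppose that $f$ is adjacent to no 3-face. If it is adjacent to two 4-faces, they form \pat{4*4}. It then has no other small neighbor, by Lemmas \ref{short}(c) and \ref{long}(a),(c), and sends 2.

It remains to consider a single 4-face, at 0, together with at least three 5-faces. By \pat{585}, positions 1 and 7 do not both hold 5-faces. If position 1 does, then two others are at $\{3,5\}$, $\{3,6\}$ or $\{4,6\}$, which Lemma \ref{long}(c) excludes. Position 7 is symmetric. So the 5-faces are at $2,4,6$. If one of them were poor, there would be a 6-face at an odd position, giving \pat{46**5*5} or \pat{4*565*5}. Hence $f$ sends $1+3\cdot\frac13=2$.

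\medskip\noindent(4) The case $k\ge10$.

The estimates in this paragraph also hold for $k=9$. If $f$ has no small $4^-$-neighbor, it sends at most $k/4\le k-6$. Otherwise these neighbors divide the remaining edges of $f$ into \emph{gaps}, whose lengths $g\geq1$ satisfy $\sum(g+1)=k$. A gap of length 1 or 2 contains no 5-face, by Lemmas \ref{short}(c) and \ref{long}(a). A 5-face at an end of a gap is not poor. Therefore the 5-faces in a gap of length $g\ge3$ receive at most $\frac g4-\frac1{12}$ in total. Write the amount they receive as $\frac{g-1}{2}-\sigma$. Then $f$ sends $\frac k2-\sum\sigma$, where
\[
\sigma=0\ \ (g=1),\qquad \sigma=\tfrac12\ \ (g=2),\qquad \sigma\ge\tfrac{3g-5}{12}\ \ (g\ge3).
\]

This settles $k\ge12$. If $k=11$, some gap has even length, so $\sum\sigma\ge\frac12$, as required.

For $k=10$ we need $\sum\sigma\ge1$. Gaps of even length come in pairs, so we may assume that all lengths are odd. The estimate suffices if some length is at least 7, or if the lengths are $3,5$. Three consecutive gaps of length 1 are excluded by Lemma \ref{long}(a),(e). This leaves the lengths $1,3,3$ and $1,1,5$. Here each longer gap has an end that holds no 5-face, by Lemma \ref{long}(a). It therefore has $\sigma\ge\frac{g-1}4$, and again $\sum\sigma\ge1$.

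\medskip\noindent(5) The case $k=9$.

With a single gap, $f$ sends at most $1+\frac{23}{12}<3$. If some gap has length 1, then $f$ has pattern \pat{4*4}. By Lemma \ref{long}(a),(d), its other small neighbors are at most two 5-faces, so it sends at most 3. With gaps $2,2,2$ it sends exactly 3.

So we may assume that there are two gaps, containing at least three 5-faces in total. Gaps of lengths $2,5$ then force \pat{54**4}. For gaps of lengths $3,4$, some 5-face lies at an end of a gap. If both $4^-$-faces are 4-faces, we get \pat{45**4} or \pat{54***4}. If one is a 3-face, then the longer gap contains two 5-faces, and we get \pat{3***4**5}. All of these contradict Lemma \ref{long}(d). This proves Theorem \ref{main}. \qed

\section{Proofs of reducible configurations}\label{proofs}

\subsection{Basic configurations}

\begin{proof}[Proof of Lemma \ref{basic}]
In (a)--(c), let $H$ be the configuration and $S=V(H)$.

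(a) If the other cycle has length at most 4, color $G^2-S$ by minimality. For two triangles, each of the four vertices keeps at least 4 colors. For a triangle and a 4-cycle on five vertices, they keep at least $3,3,4,5,5$ colors. In both cases we finish greedily.

For a 5-cycle we may now assume that $H$ has six vertices and is induced. It has one pair of vertices at distance 3, and a common neighbor of this pair would create adjacent 5-cycles. So $G^2[S]=H^2$. After (M4) with $n=3$, the order $x_2,x_1,x_3$ works, contrary to Lemma \ref{rich}.

(b) Let the cycles be $v_1v_2v_3v_4$ and $v_1u_1u_2v_2$. If $u_1v_3$ is an edge, then $v_1,v_2,v_3,u_1$ have at most six neighbors each in $G^2$. We color $G^2-S$, then $v_4,u_2$, and then these four vertices. The edge $u_2v_4$ is symmetric. Any other chord contradicts (a). A common neighbor of $u_1,v_3$ or of $u_2,v_4$ creates adjacent 5-cycles. So $G^2[S]=H^2$. Applying $\partial_{u_i\in C}$ gives $u_1=c_3$ and $u_2=c_4$. Both vertices have a save, so $M=c_3c_4(c_3-c_4)$ and $|A_1(M)|=2$. This contradicts Lemmas \ref{alt} and \ref{rich}.

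(c) By (a), $G^2[S]=H^2$. Eliminate one triangle by (M3). On the other triangle $ypq$ we are left with
\begin{equation}\label{dumb}
y(y+p+q)(y-p)(y-q)(p-q),
\end{equation}
which contains the rich monomial $yp^3q$.

Finally, let $w$ have degree at most 2. It has at most six neighbors in $G^2$, so it suffices to color $G^2-w$. If $w$ has degree 1 or lies on a triangle, then $G^2-w=(G-w)^2$. Otherwise, if $w$ lies on no 6-cycle, suppressing $w$ creates no new 5-cycle. The square of the resulting graph contains $G^2-w$, and minimality applies.

So let $wz_1\cdots z_5$ be a 6-cycle. We use the recoloring argument of Kim and Lian \cite{KL}. The cycle has no chord by (a) and (b). Neither $z_1,z_4$ nor $z_2,z_5$ have a common neighbor, as this would create adjacent 5-cycles. Color $(G-w)^2$. We are done unless $z_1$ and $z_5$ have the same color, so let the colors of $z_1,\dots,z_5$ be $e,a,b,c,e$. After the colors of neighbors off the cycle are removed, the five lists have sizes at least $3,2,2,2,3$. The first is $\{e,a,b\}$ and the last is $\{e,b,c\}$, since otherwise we could recolor $z_1$ or $z_5$.

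Choose a second available color for each of $z_2,z_3,z_4$. Starting at $z_2$, move repeatedly to the vertex among these three that holds the second color of the current one. We reach an unused color or close a cycle. Shifting colors along this path or cycle gives a proper coloring $a',b',c'$ of $z_2,z_3,z_4$ with $(a',c')\ne(a,c)$. The sets $\{e,a,b\}\setminus\{a',b'\}$ and $\{e,b,c\}\setminus\{b',c'\}$ are nonempty. They can be the same singleton only if $(a',c')=(a,c)$. Hence $z_1$ and $z_5$ can be given different colors.
\end{proof}

\subsection{Small edge cuts}

\begin{proof}[Proof of Lemma \ref{region}]
Choose a minimal set $X$ such that $|X|\ge5$, $|\delta(X)|\le4$, and $G-X$ is nonempty and connected. The complement of a single vertex is a candidate.

Suppose that $|X|\le6$. Then $G[X]$ has more edges than vertices. So it contains two triangles joined by an edge, or a theta graph with path lengths
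\[
(1,2,2),\ (1,2,3),\ (1,2,4),\ (1,3,3),\ (2,2,3)\ \text{or}\ (2,2,2).
\]
Lemma \ref{basic} and the hypothesis on 5-cycles leave only the last, which is $K_{2,3}$. It has no chord, and $G-X$ is connected, so $G$ has a $K_{3,3}$ minor. This is impossible. Hence $|X|\ge7$. Also $|\delta(X)|=4$, since otherwise we could remove from $X$ an end of an edge of $\delta(X)$.

Let $Z\subsetneq X$ with $|Z|\ge5$ and $|\delta(Z)|\le4$. Let $Z'$ be the complement of the component of $G-Z$ that contains $G-X$. Then $Z\subseteq Z'\subseteq X$ and $\delta(Z')\subseteq\delta(Z)$, so $Z'=X$ by minimality. But $G-Z$ then has another component, which contributes a fifth edge to $\delta(Z)$. Thus every proper subset $Z$ of $X$ with $|\delta(Z)|\le4$ has at most four vertices. Counting edges and using Lemma \ref{basic}(a) gives the stated list.

If $G[X]$ were disconnected or had a bridge, then $X$ would split into two nonempty parts with $|\delta(Z_1)|+|\delta(Z_2)|\le6$. By the list, each part would have at most three vertices, a contradiction. So the subcubic graph $G[X]$ is 2-connected.
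\end{proof}

A face is \emph{usable} if it is inner, or is a 5-face with four vertices in $X$. A \emph{star} consists of a usable face $f$, its \emph{center}, and a set $\mathcal F$ of usable faces adjacent to $f$, such that at most one of all these faces is not inner. Let $H$ be the union of their boundaries.

\begin{lemma}\label{star}
Suppose that a star satisfies the following conditions.
\begin{enumerate}[\rm(i)]
\item No 3-face is adjacent to two faces of the star.
\item If $g,h,g'$ are consecutive neighbors of $f$ with $g,g'\in\mathcal F$, then $h$ is a $6^+$-face or a 5-face in $\mathcal F$.
\end{enumerate}
Then two faces of the star share at most one edge, two members of $\mathcal F$ meet only if they are consecutive around $f$, and $G^2[V(H)]=H^2$.
\end{lemma}
\begin{proof}
Consider a cycle of length at most 4 in the dual graph, with at most one face outside the star. The corresponding edge cut has no edge in $G-X$, and it is not $\delta(X)$. So one side $Z$ is a proper subset of $X$, and Lemma \ref{region} applies. A triangle in $Z$ would be adjacent to three faces of the dual cycle, contrary to (i). Hence the dual cycle has length 3 and surrounds a vertex, or it has length 4 and surrounds an edge or a 4-face. This proves the first two assertions.

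Let $Q$ be a path of length 1 or 2 that meets $H$ exactly in its ends $a,b$. These have degree 2 in $H$, so they lie on unique faces $g,g'$ of the star. A face $h$ containing $Q$ also contains an edge $aa'$ of $g$ and an edge $bb'$ of $g'$.

If $g=g'$, then $aa'$ and $bb'$ are the same edge. If $g$ and $g'$ are adjacent, then $g,g',h$ surround the vertex $a'=b'$. In both cases $a$ and $b$ have distance at most 2 in $H$. Also $Q$ has length 2, since $G$ is simple and (i) holds. So $Q$ adds no edge to $H^2$.

Otherwise $f,g,h,g'$ is a dual 4-cycle. If it surrounds a 4-face, that face violates (ii). If it surrounds an edge, that edge is $a'b'$. Then $h$ has length at most 5, lies between $g$ and $g'$, and is not in $\mathcal F$. This again violates (ii).
\end{proof}

Each configuration in Lemmas \ref{short} and \ref{long} is a star. Its center is the face carrying the pattern. The set $\mathcal F$ consists of the faces named in the pattern, except for $4^-$-faces that we use only for the saves at their vertices. We exclude the configurations in the order given below. In \pat{65} and \pat{s75} around a 4-face we allow the last 5-face to be merely usable, and likewise the center of \pat{4*4} in Lemma \ref{short}(c). We now check (i) and (ii) for all the configurations.

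If a 3-face is adjacent to two faces of the star, both are $6^+$-faces by Lemma \ref{basic}, and the 3-face is inner. This is impossible for the star of Lemma \ref{short}(a). Once that lemma is proved, both faces must be $7^+$-faces. This happens only for 7-faces around a 4-face, where it contradicts the first statement of Lemma \ref{long}(b). So (i) holds.

Suppose that $h$ violates (ii). By (i), it is not a 3-face.
\begin{itemize}
\item If $h$ is a 4-face, then none of $f,g,g'$ is a $4^-$-face. In our configurations, either $f$ is a 5-face and one of $g,g'$ is a 6-face, or $f$ has length 7 or 8 and $g,g'$ are 5-faces. So $h$ is inner and has pattern \pat{65}, \pat{575} or \pat{585}.
\item If $h$ is a 5-face, then none of $f,g,g'$ has length 3 or 5. They are therefore inner, and $h$ is usable. Either $g,g'$ are 4-faces, and $h$ has pattern \pat{4*4}; or $f$ is a 4-face, and $h$ completes a pattern \pat{65} or \pat{s75} around $f$.
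\end{itemize}
In each case we obtain a configuration that has been excluded earlier. By Lemmas \ref{rich} and \ref{star}, it now suffices to find a rich monomial for each configuration, computing in $H^2$.

For the patterns in Lemma \ref{long}(a), we omit the vertices of the center that lie on no member of $\mathcal F$. They form the interior of a path of length at least 3, so the remaining adjacencies in the square are unaffected.

\subsection{First configurations with a 3-face}\label{tri}

The pattern \pat{3*t} is excluded by (M3) and \eqref{dumb}.

Now let a 3-face lie on the edge $y'y$ of a face $yx_1\cdots x_ny'$. Apply (M4) and then $[x_1^3x_n^3]$. For $n\ge4$ this leaves the path $x_2\cdots x_{n-1}$ with multiplier
\begin{equation}\label{trimult}
x_2x_3x_{n-2}x_{n-1}\cdot z,\qquad\text{where we may choose } z=x_2 \text{ or } z=x_{n-1}.
\end{equation}
For $n=4$ take $z=x_2$; the order $x_3,x_2$ works. This proves Lemma \ref{short}(a).

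For $n=5$, any other small face gives a save at $x_2$, $x_3$ or $x_4$. A $4^-$-face does so through its own vertices, and a 5-face by (M2). By symmetry, assume that the save is at $x_2$ or $x_3$, and take $z=x_2$. Then the order $x_4,x_3,x_2$ or $x_4,x_2,x_3$ works, respectively. This proves the first statement of Lemma \ref{long}(b).

\subsection{Faces around a 4-face}

Let $v_1v_2v_3v_4$ be a 4-face, with indices modulo 4. Let $u_i$ be the third neighbor of $v_i$, and let $f_i$ be the other face containing $v_iv_{i+1}$. The \emph{thread} of $f_i$ is the interior of its path from $u_i$ to $u_{i+1}$ that avoids $v_i$. We apply Lemma \ref{alt}. Unless stated otherwise, $u_i$ is eliminated by $\partial_{u_i\in C}$, which gives $u_i=c_{i+2}$. The threads contribute as follows.

\begin{itemize}
\item If $f_i$ is a 6-face, $\partial_C$ gives its thread the values $c_{i+1},c_i$, and the factor $c_i-c_{i+1}$.
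\item If $f_i$ is a 5-face, $\partial_{C\cup\{0\}}$ gives its thread vertex $w$ the value 0. The edge $u_iu_{i+1}$ of $H^2$ gives the factor $c_{i+2}-c_{i+3}$.
\item If $f_i$ is a 7-face and only the thread of $f_{i-1}$ is present beside it, (M1) gives $c_{i+2}-c_{i+1}$. If only that of $f_{i+1}$ is present, (M1) gives $c_{i-1}-c_i$.
\item If $f_i$ is an 8-face and both neighboring threads are present, (M1) gives $c_{i+2}-c_{i+3}$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{short}(b)]
The patterns start at $f_1$, except that \pat{7s7} starts at $f_4$. In \pat{66} and \pat{65} there is one more factor, from the edge of $H^2$ between the two threads. In \pat{s77} we eliminate the threads of $f_3,f_2,f_1$ in that order, and in \pat{7s7} and \pat{585} we eliminate those of the $7^+$-faces first. In \pat{s75} we first remove the thread vertex of $f_3$ by taking its leading coefficient. In \pat{676} we use $[3,4,3]$ on the thread of $f_2$, which gives $c_2-c_3$.

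In \pat{7777} we first use $[3,3,4]$ on the thread of $f_1$. This gives $a+v_2-u_1$, where $a$ is the first thread vertex of $f_2$. We then eliminate the threads of $f_4,f_3,f_2$. For $f_2$, the factor just obtained replaces the missing neighboring thread.

The results are listed below, in the order in which the patterns are excluded.
\[
\begin{array}{l|l|c|c}
\text{pattern}&M&j&|A_j(M)|\\\hline
\pat{66}&(c_1-c_2)(c_2-c_3)(c_1-c_3)&4&6\\
\pat{65}&c_1(c_1-c_2)(c_1-c_4)&4&1\\
\pat{675}&(c_1-c_2)^2(c_3-c_4)&1&2\\
\pat{575},\ \pat{767}&(c_1-c_2)(c_3-c_4)^2&4&2\\
\pat{757}&(c_3-c_4)^3&1&6\\
\pat{676}&(c_1-c_2)(c_2-c_3)(c_3-c_4)&4&3\\
\pat{577}&(c_3-c_4)^2(c_1-c_4)&4&1\\
\pat{677},\ \pat{585},\ \pat{7777}&(c_1-c_2)(c_3-c_4)(c_1-c_4)&4&1
\end{array}
\]
In every case $A_j(M)\ne0$.
\end{proof}

The same calculation handles further faces attached to $f_1$ or $f_2$. In cases 1--3 below, $f_1$ is the 5-face $v_1u_1wu_2v_2$. In cases 4--6, $f_2$ is the face $v_2x_1\cdots x_nv_3$ carrying the pattern, where $x_1=u_2$ and $x_n=u_3$.

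\begin{enumerate}
\item \emph{Pattern \pat{4*4} on $f_1$.} The second 4-face lies on $u_1w$. It gives a save at $u_1$ and, by (M2), the factor $v_1-u_2$.

\item \emph{Pattern \pat{4*66} on $f_1$.} The 6-faces lie on $u_1w$ and $wu_2$. Let $z$ be the third neighbor of $w$. By (M1), the path of the second 6-face from $u_2$ to $z$ gives $z-w-v_2$. The two middle vertices of the outer path of the first give $u_1-w$. Taking the coefficient of the cube of each of its two remaining vertices gives $u_1+u_2+v_2+2w$.

\item \emph{Patterns \pat{54*t} and \pat{45*t} on $f_2$.} Apply (M3) with $y=v_3$ and with $y=u_2$, respectively.

\item \emph{Patterns \pat{45*5} and \pat{45***5} on a 7-face.} The second 5-face gives a save at $u_2$ or at $v_3$, respectively.

\item \emph{Pattern \pat{4s**5*5} on an 8-face.} The last two 5-faces give saves at $x_5$ and $v_3$. The save at $x_5$ replaces the missing neighboring thread.

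\item \emph{Patterns \pat{45*5*5} and \pat{45*5**5} on an 8-face.} The last two 5-faces give a save at $x_4$, and a save at $u_3$ or at $v_3$, respectively. With the save at $x_4$, the coefficient $[x_3^3x_4^3]$ is
\[
x_2^2+x_2x_5+x_5^2+u_2(x_2+x_5)+u_2u_3.
\]
Taking $[x_2^3x_5^3]$ then gives $u_3+v_2+v_3+w$, where $w$ is the thread vertex of $f_1$.
\end{enumerate}

After substitution we obtain the following.
\[
\begin{array}{l|l|c|c}
\text{pattern}&M&j&|A_j(M)|\\\hline
\pat{4*4},\ \pat{45**5*5}&c_3(c_3-c_4)(c_1-c_4)&4&1\\
\pat{4*66},\ \pat{54*t}&c_3(c_3-c_4)(c_2+c_3+c_4)&4&1\\
\pat{45*t}&c_4(c_3-c_4)(c_2+c_4)&3&1\\
\pat{45*5}&c_4(c_3-c_4)^2&1&3\\
\pat{45***5}&c_3(c_3-c_4)^2&1&3\\
\pat{46**5*5}&c_3(c_1-c_2)(c_1-c_4)&4&1\\
\pat{45*5*5}&c_1(c_3-c_4)(c_1+c_2+c_3)&2&1\\
\pat{45*5**5}&c_3(c_3-c_4)(c_1+c_2+c_3)&2&2
\end{array}
\]
This proves Lemma \ref{short}(c), whose second statement also uses \pat{65} and Lemma \ref{basic}. It also completes Lemma \ref{long}(a),(b), and excludes \pat{45*5*5}, \pat{45*5**5} and \pat{4s**5*5} in Lemma \ref{long}(c).

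\subsection{Faces around a 5-face}

\begin{proof}[Proof of Lemma \ref{short}(d)]
Let the 5-face be $v_1\cdots v_5$, and define $u_i$, $f_i$ and the threads as before. The pattern gives the lengths of $f_1,\dots,f_4$. Let $a_i$ and $b_i$ be the first and last vertices of the thread of $f_i$. We apply Lemma \ref{alt} with $(v_1,\dots,v_5)=(\alpha,\beta,\gamma,\varepsilon,0)$, where $C=\{\alpha,\beta,\gamma,\varepsilon\}$.

Use (M1) on the path $v_1u_1\cdots u_2$ of $f_1$ and on the path $v_5u_5\cdots u_4$ of $f_4$. Apply $\partial_C$ to all other vertices outside the 5-face. Since $f_2$ is a 6-face, we obtain in turn
\[
u_2=\varepsilon,\qquad u_3=\alpha,\qquad a_2=\gamma,\qquad b_2=\beta,\qquad a_3=\varepsilon.
\]
The edge $a_2b_2$ gives $\beta-\gamma$.

If $f_1$ is a 7-face, it contributes $\alpha-\varepsilon$. If it is a 6-face, it contributes either $\varepsilon-\beta$ or $\varepsilon(\varepsilon-\beta)-(\alpha-\beta)(\alpha-\gamma)$, as we choose. Put $u=u_4$ and $b=b_3$. With $[3,3,3]$, the face $f_4$ contributes
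\[
N=(u-\alpha)(u-\varepsilon)-\varepsilon b.
\]

If $f_3$ is a 6-face, only $u$ and $b$ remain. They contribute
\begin{align*}
R_6&=\partial_{u\in\{\alpha,\beta\}}\,\partial_{b\in\{\beta,\gamma\}}\bigl(u(u-\varepsilon)(b-\varepsilon)(u-b)N\bigr)\\
&=-\beta(\beta-\varepsilon)^2(\gamma-\varepsilon)-\varepsilon(\alpha-\gamma)\bigl(\beta(\alpha+\gamma-\varepsilon)+(\alpha-\varepsilon)(\gamma-\varepsilon)\bigr).
\end{align*}
If $f_3$ is a 7-face, with thread $a_3zb$, then $u,z,b$ contribute
\begin{align*}
R_7&=\partial_{u\in\{\alpha,\beta\}}\,\partial_{z\in\{\beta,\gamma\}}\,\partial_{b\in\{\alpha,\beta,\gamma\}}\bigl(u(b-\varepsilon)(u-z)(u-b)(z-b)N\bigr)\\
&=\alpha\varepsilon(\gamma-\varepsilon)-\beta(\alpha-\varepsilon)(\beta-\varepsilon).
\end{align*}
Each of these divided differences has only three nonzero terms. Expanding the three resulting forms of degree 6 gives the following values.
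\[
\begin{array}{l|l|c}
\text{pattern}&M&|A_5(M)|\\\hline
\pat{6666}&(\beta-\gamma)(\varepsilon-\beta)R_6&5\\
\pat{7666}&(\beta-\gamma)(\alpha-\varepsilon)R_6&13\\
\pat{6676}&(\beta-\gamma)\bigl(\varepsilon(\varepsilon-\beta)-(\alpha-\beta)(\alpha-\gamma)\bigr)R_7&12
\end{array}
\]
All three are nonzero.
\end{proof}

\subsection{The remaining configurations on 8-, 9- and 10-faces}

Write the center as $yx_1\cdots x_ny'$, where $n=k-2$. The first $4^-$-face of the pattern lies on $y'y$, and the pattern continues along $yx_1,x_1x_2,\dots$.

\medskip\noindent\textbf{Case 1: patterns starting with a 3-face.} We use \eqref{trimult}.

Let $n=6$. The patterns \pat{3**t} and \pat{3*5*5} give saves at $x_2$ and $x_3$. With $z=x_2$, the order $x_5,x_4,x_3,x_2$ works. The pattern \pat{3*5*t} gives two saves at $x_3$, and then $x_5,x_4,x_2,x_3$ works. The pattern \pat{3**54} gives two saves at $x_4$, which is symmetric.

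For \pat{3***4**5} with $n=7$, there are saves at $x_3,x_4,x_5$. Take $z=x_2$ and apply $[x_5^3x_6^3]$. This leaves
\[
x_2^2x_3^2x_4(x_3+x_4)(x_2-x_3)(x_2-x_4)(x_3-x_4),
\]
in which $x_2^3x_3^3x_4^3$ has coefficient $\pm1$.

\medskip\noindent\textbf{Case 2: patterns starting with \pat{4*4}.}
Let the second 4-face be $x_1a'b'x_2$. Now $y$ has the additional neighbor $a'$ in $H^2$. The determinant in the proof of (M5) therefore gives
\[
x_1^3x_n\bigl(x_n(x_n+x_{n-1})+x_{n-1}(x_2+a')-x_2a'\bigr).
\]
Apply $[x_1^3x_2^2a'^2b'^3]$. Only the first term in the bracket contributes, and we get
\[
x_3^2(x_3+x_4)\,x_n^2(x_n+x_{n-1}).
\]
Applying $[x_3^3x_n^3]$ leaves the path $x_4\cdots x_{n-1}$ with multiplier $x_4^2x_{n-1}^2$. In this step a save at $x_3$ becomes a save at $x_5$.

For $n=6$, the third small face gives a save at $x_3$, $x_4$ or $x_5$, and then one of the two orders of $x_4,x_5$ works. For $n=7$, the third $4^-$-face gives saves at $x_4$ and $x_5$, and $x_5,x_6,x_4$ works. For $n=8$, the two further 4-faces turn the multiplier into $x_4^3x_5^2x_6x_7^2$, and $x_7,x_6,x_5,x_4$ works.

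\medskip\noindent\textbf{Case 3: \pat{4**4} with $n=6$, and \pat{54**4} with $n=7$.}
Use (M5) in the form $x_n^3x_1(x_2-x_{n-1})$. The 4-face on $x_2x_3$, together with the edge $x_2x_3$, gives $(x_1-x_4)(x_2^3-x_3^3)$ by (M2). Applying $[x_2^2x_3^3]$ leaves the multiplier
\[
x_n^3x_1^2x_4x_5(x_1-x_4)(x_1+x_4+x_{n-1}).
\]
Then $[x_1^3x_n^3]$ leaves $x_4x_5x_{n-2}x_{n-1}^2$. For $n=6$ the order $x_4,x_5$ works. For $n=7$ the 5-face adds a save at $x_6$ by (M5), and $x_4,x_5,x_6$ works.

\medskip\noindent\textbf{Case 4: a second 4-face on $x_3x_4$.}
Apply (M5) to both 4-faces. The vertices $x_1,x_2,x_5,\dots,x_n$ remain.
\[
\begin{array}{l|c|l|l}
\text{pattern}&n&\text{multiplier}&\text{order that works}\\\hline
\pat{4***4}&6&x_1^3x_6(x_2-x_5)\cdot x_5^3x_2(x_6-x_1)&x_2,x_6,x_1,x_5\\
\pat{45**4}&7&x_1^3x_2x_7(x_2-x_6)\cdot x_5^3x_2(x_6-x_1)&x_7,x_6,x_2,x_5,x_1\\
\pat{54***4}&7&x_7^3x_6x_1(x_2-x_6)\cdot x_2^3x_5(x_1-x_6)&x_1,x_5,x_6,x_2,x_7
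\end{array}
\]

\medskip\noindent\textbf{Case 5: \pat{4*565*5} with $n=6$.}
Write the first two 5-faces as $x_1u_0'w'u'x_2$ and $x_3uwu_0x_4$, and the 6-face as $x_2u'b\,a\,ux_3$. Eliminating $a,b$ by $[a^3b^5]$ gives $u+w+x_3+u'$.

On the first 5-face apply $[u_0'^3w'^3u'^4]$. This gives $x_3$, and it annihilates the term $u'$, because $[3,3,3]=0$ for a 5-cycle in (M1). On the second apply $[u^3w^3u_0^4]$. This gives $x_5$, and expansion shows that an extra factor $u+w$ multiplies the result by $-(x_3+x_4)$. So these three faces together give $x_3x_4x_5$.

The last 5-face gives a save at $x_4$. With (M5), the multiplier is
\[
x_6^3x_1(x_2-x_5)\,x_3x_4^2x_5,
\]
and the order $x_1,x_2,x_3,x_5,x_4,x_6$ works.

\medskip
This completes the proof of Lemma \ref{long}. \qed

\end{document}
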